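\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Sha}{\operatorname{Sha}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
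\newcommand{\IV}{\mathrm{IV}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\title{Dense rational points on K3 surfaces\\ over extensions of small degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rational points of an elliptic K3 surface over a field of characteristic zero become Zariski dense over a finite extension. We prove that its degree can be taken to be at most $48\cdot 2^{20}$, and at most $48$ if the surface has no geometric divisor class of square two. For very general members of all but finitely many maximal families, degree $24$ suffices, and this constant is optimal. We also prove uniform potential density for an unbounded collection of K3 surfaces with no elliptic fibration.
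\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $X$ be a variety over a field $k$. Its rational points are \emph{potentially dense} if $X(L)$ is Zariski dense for some finite extension $L/k$. Bogomolov and Tschinkel \cite{BT00} established this property for K3 surfaces over number fields that have an elliptic fibration or infinitely many automorphisms. Lai and Nakahara \cite{LN22} asked how large $L$ has to be, and introduced the following notion.

\begin{defn}
\emph{Uniform potential density} holds for a collection of varieties, over possibly different fields, if there is a number $d$ such that every member acquires a dense set of rational points over some extension of degree at most $d$.
\end{defn}

For K3 surfaces over number fields with a genus one fibration over $\bP^1$, their bound is $d=4608\,\mathbf{c}_{20}$ \cite[Theorem~4.14]{LN22}, where $\mathbf{c}_n$ is the largest order of a finite subgroup of $\GL(n,\bZ)$. Since $\mathbf{c}_{20}\geq 2^{20}\cdot 20!$, this exceeds $10^{28}$. We know of no later improvement. In a related direction, Mart\'inez-Mar\'in \cite{MM25} obtained infinitely many points, not necessarily dense, on K3 surfaces of degree two over number fields after an extension of degree at most $12$.

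In this paper, an \emph{elliptic K3 surface} is a K3 surface $X/k$ with a $k$-morphism $\pi\colon X\to B$ whose generic fiber is a smooth curve of genus one. The base $B$ may be any smooth conic, and no section is required. Our first result is the following.

\begin{thm}
\label{thm:main}
Let $\pi\colon X\to B$ be an elliptic K3 surface over a field $k$ of characteristic zero.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is an extension $L/k$ of degree at most $48\cdot 2^{20}$ such that $X(L)$ is Zariski dense.
\item One can take $[L:k]\leq 48$ if $\Pic(X_{\kbar})$ contains no class of square $2$. The same holds if $\pi$ has no section over $\kbar$ and $\rho(X_{\kbar})\leq 9$.
\end{enumerate}
\end{thm}

Thus $48$ works outside a single family, that of the quasi-polarized K3 surfaces of degree two. For very general surfaces we determine the exact constant. Recall that the maximal families of complex elliptic K3 surfaces have dimension $18$. They are indexed by the even lattices of rank two and discriminant $-r^2$, and there are finitely many of these for each $r\geq1$.

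\begin{thm}
\label{thm:optimal}
Let $M$ be an even lattice of rank two and discriminant $-r^2$ with $r\geq 8$. Fix a very general complex K3 surface with Picard lattice $M$, and consider its models as an elliptic K3 surface $X$ over subfields $k\subset\bC$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every model, $X(L)$ is Zariski dense for some $L/k$ of degree at most $24$.
\item If $M=U(r)$ and $24\mid r$, then there is a model, fibered over $\bP^1_k$, all of whose closed points have degree divisible by $24$.
\end{enumerate}
\end{thm}

In particular, the best constant in Theorem~\ref{thm:main}(b) lies between $24$ and $48$. We have not closed this gap, and we do not know the best constant in Theorem~\ref{thm:main}(a). The examples in Theorem~\ref{thm:optimal}(b) are not defined over number fields.

The proof of Theorem~\ref{thm:main} uses the strategy of \cite{BT00}: a non-torsion rational multisection produces dense points, and torsion multisections can be avoided by passing to a Tate--Shafarevich twist. From \cite{LN22} we take the idea of looking for the multisection in the plane spanned by a fiber and an ample class. We do this Galois-equivariantly, which removes the factor $\mathbf{c}_{20}$. We then refine the genus estimates of \cite{BT00} and \cite{Has03} so that they apply to small primes. They show that no twist is needed in part (b), and that the twist in part (a) can be chosen from a Galois-stable set with at most $2^{20}$ elements. This also replaces a step of \cite{LN22} that appears to be incorrect; see Remark~\ref{rmk:gap}.

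The closest result to Theorem~\ref{thm:optimal}(b) is due to Ma \cite{Ma26}, who showed that the generic polarized K3 surface of genus $g\geq3$, which is not elliptic, has index $2\gcd(g^2-1,12)$. Like Ma, we detect the factors $8$ and $3$ on separate specializations. Ours are surfaces with symplectic group actions.

Our last theorem goes beyond elliptic surfaces. Call a lattice \emph{indivisible} if the values of its bilinear form have greatest common divisor $1$.

\begin{thm}
\label{thm:aut}
Uniform potential density holds for the collection of K3 surfaces $X$ over fields of characteristic zero such that
\begin{itemize}
\item $X_{\kbar}$ has an elliptic fibration, or
\item $\Aut(X_{\kbar})$ is infinite and $\Pic(X_{\kbar})$ is indivisible.
\end{itemize}
For the members with no elliptic fibration over $\kbar$, degree $48\cdot24^5$ suffices.
\end{thm}

The least degree of a polarization is unbounded among the non-elliptic members (Remark~\ref{rmk:unbounded}), so even the existence of one point of bounded degree needs an argument. We find such points using a line bundle of fixed square on the Hilbert square of $X$. This is inspired by Charles' version of Zarhin's trick for K3 surfaces \cite{Cha16}. We do not know whether indivisibility can be dropped.

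\bigskip
\noindent\textbf{Organization of the paper.}
Rational multisections are constructed in \S\ref{sect:multi}. Theorems~\ref{thm:main}, \ref{thm:optimal} and \ref{thm:aut} are proved in \S\ref{sect:elliptic}, \S\ref{sect:optimal} and \S\ref{sect:aut}, respectively.

\section{Rational multisections over small fields}
\label{sect:multi}

All fields have characteristic zero. When proving upper bounds we may assume that $k$ is finitely generated over $\bQ$. Indeed, the data descend to such a subfield $k_0$, and if $L_0/k_0$ gives density, then so does a compositum $kL_0/k$.

A \emph{multisection} of $\pi\colon X\to B$ is a geometrically integral curve $C\subset X$ dominating $B$. It is \emph{rational} if its geometric genus is zero. It is \emph{torsion} if any two of its points on the geometric generic fiber differ by a torsion point of the Jacobian. In particular, sections are torsion. The next lemma is standard; compare \cite{BT00,vL12,LN22}.

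\begin{lemma}
\label{lemma:density}
Let $k$ be finitely generated over $\bQ$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If an elliptic K3 surface $X/k$ has a non-torsion multisection $C$ with $C(k)$ infinite, then $X(k)$ is dense.
\item An elliptic curve over $k$ has infinitely many points over some extension of degree at most $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The field $k$ is the function field of a variety that is generically finite, say of degree $d$, over an affine space over $\bQ$. Closed points of degree at most $d$ are dense on it, and specialization preserves the orders of torsion points. By Merel's theorem \cite{Mer96}, a single integer $m>0$ therefore kills the $k$-rational torsion of every elliptic curve over $k$.

(a) Let $n$ be the degree of $C$ over $B$. For $c\in C$ on a smooth fiber $\Phi$, put $\sigma(c)=C|_\Phi-nc\in\Pic^0(\Phi)$. If $c,c'$ lie on the same fiber, then $\sigma(c')-\sigma(c)=n(c-c')$. Hence $\sigma$ is non-torsion at the generic point of $C$, and $m\sigma(c)\neq0$ for all but finitely many $c$. So infinitely many fibers have infinitely many $k$-points.

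(b) Write the curve as $y^2=f(x)$. For all but finitely many $t\in k$, the point $(t,1)$ on the twist $f(t)y^2=f(x)$ is not killed by $m$. Then $(t,\sqrt{f(t)})$ has infinite order.
\end{proof}

\begin{prop}
\label{prop:multi}
Let $X$ be an elliptic K3 surface over $k$. There is an extension $L/k$ of degree at most $48$ such that $X_L$ has a multisection birational to $\bP^1_L$.
\end{prop}

\begin{proof}
Let $F\in\Pic(X_{\kbar})$ be the fiber class and $H$ an ample class defined over $k$. Let $t>0$ be the largest real number for which $D=H-tF$ is nef. It exists because $D^2=H^2-2tH\cdot F$. The class $D$ is Galois-invariant, and $D\cdot F>0$.

Case $D^2>0$. As $D$ is not ample, the set of $(-2)$-curves orthogonal to it is non-empty \cite[Corollary~8.1.7]{Huy16}. This set is Galois-stable. Its members lie in the negative definite space $D^\perp$, so they are linearly independent and there are at most $\rho(X_{\kbar})-1\leq19$ of them. Each such curve $C$ is a multisection, since $tF\cdot C=H\cdot C>0$.

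Case $D^2=0$. Now $t$ is rational, so $D$ is proportional to the fiber class of a second elliptic fibration of $X_{\kbar}$ \cite[Proposition~2.3.10]{Huy16}. The components of its singular fibers form a Galois-stable set of rational curves. The Euler numbers of these fibers add up to $24$, so the set is non-empty and has at most $24$ members. One of them is a multisection of $\pi$, since $D\cdot F>0$.

In both cases a rational multisection is defined over an extension of degree at most $24$. Its normalization is a conic, which splits over a further extension of degree at most $2$.
\end{proof}

\section{Degree bounds for elliptic K3 surfaces}
\label{sect:elliptic}

We first decide when the curve in Proposition~\ref{prop:multi} can be torsion. In \S\ref{subsect:monodromy} and \S\ref{subsect:prime}, everything takes place over $\kbar$.

\subsection{Torsion multisections and local monodromy}
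\label{subsect:monodromy}

Put $K=\kbar(B)$ and $\rho=\rho(X_{\kbar})$, and let $E/K$ be the Jacobian of the generic fiber. We use the following facts from \cite[Chapters~11 and~18]{Huy16}. The minimal model of $E$ is a K3 surface with the same singular fiber types and Picard number as $X_{\kbar}$. The $E$-torsors whose minimal models are K3 surfaces form the Tate--Shafarevich group $\Sha(E)\cong(\bQ/\bZ)^{22-\rho}$.

Suppose that there are $a$ multiplicative and $b$ additive fibers. For the singular fiber over $v\in B$, let $e_v$ be its Euler number, and set $f_v=1$ in the multiplicative case and $f_v=2$ in the additive case. The fiber has $e_v-f_v+1$ components. Put $N=\sum f_v=a+2b$. As $\sum e_v=24$, we have
\begin{equation}
\label{eqn:ST}
\sum_v(e_v-f_v)=24-N,\qquad \rho=26-N+\rk E(K),
\end{equation}
the second equality being the Shioda--Tate formula.

Let $T_v\in\SL(2,\bZ)$ be the local monodromy. At an additive fiber, its eigenvalues are roots of unity of some order $d_v$. We write $\varepsilon_v$ for $e_v$ minus the order of the pole, if any, of the $j$-invariant. Kodaira's table gives
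\[
\begin{array}{c|ccccccc}
&\II&\III&\IV&\I_m^*&\IV^*&\III^*&\II^*\\ \hline
\varepsilon_v&2&3&4&6&8&9&10\\
d_v&6&4&3&2&3&4&6
\end{array}
\]
With the convention that a constant map has degree zero,
\begin{equation}
\label{eqn:degj}
24=\deg j+\sum_{v\text{ additive}}\varepsilon_v.
\end{equation}
Let $p$ be a prime. If the Galois module $E[p]$ is reducible, then $j$ factors through $X_0(p)$, which has two cusps and degree $p+1$ over the $j$-line. Hence
\begin{equation}
\label{eqn:reducible}
E[p]\text{ reducible}\quad\Longrightarrow\quad (p+1)\mid\deg j\quad\text{and}\quad a\leq\frac{2\deg j}{p+1}.
\end{equation}

\begin{defn}
A \emph{$p$-orbit} is a $\Gal(\overline K/K)$-orbit $S$ with at least two elements in a torsor under a composition factor $V$ of $E[p]$. It corresponds to a connected cover $C_S\to B$ of smooth projective curves. We call $p$ \emph{good} if $C_S$ has positive genus for every $p$-orbit $S$.
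\end{defn}

\begin{lemma}
\label{lemma:orbit}
Let $Y$ be an elliptic K3 surface with Jacobian $E$, and let $C\subset Y$ be a torsion multisection. If $C$ is not a section, then it dominates $C_S$ for some prime $p$ and some $p$-orbit $S$. If a prime $p$ divides the order of $[Y]\in\Sha(E)$, then $C$ dominates $C_S$ for a $p$-orbit $S$.
\end{lemma}

\begin{proof}
Let $S_0$ be the set of points of $C$ on the geometric generic fiber. Their differences generate a finite Galois-stable subgroup $G\subset E(\overline K)$, which is nonzero unless $C$ is a section. The set $S_0+G$ is a $G$-torsor inducing $[Y]$, so the order of $[Y]$ divides $|G|$. For any prime $p$ dividing $|G|$, choose a simple quotient $V=G/G'$ of $p$-power order. It is a composition factor of $E[p]$. The differences of points in the image $S$ of $S_0$ in $(S_0+G)/G'$ generate $V$, so $S$ is a $p$-orbit.
\end{proof}

Fix a $p$-orbit $S$ of size $n$. A generator $\gamma_v$ of inertia at $v$ acts on the ambient torsor as an affine map with linear part $T_v$. Define
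\[
w_v=\frac{n-\#\{\text{cycles of }\gamma_v\text{ on }S\}}{n-1},\qquad w=\sum_v w_v,
\]
where $v$ runs over the singular fibers. The Riemann--Hurwitz formula gives
\begin{equation}
\label{eqn:RH}
2g(C_S)\geq(n-1)(w-2).
\end{equation}
Thus $p$ is good if $w>2$ for every $p$-orbit.

\begin{lemma}
\label{lemma:weights}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $v$ is additive and $d'$ is the prime-to-$p$ part of $d_v$, then $w_v\geq1-1/d'$.
\item Suppose that $E[p]$ is irreducible and that the monodromy group modulo $p$ contains an element of order $p$. Then this group is $\SL(2,\bF_p)$, and $S$ is either the whole torsor or isomorphic to $E[p]\setminus\{0\}$. Moreover, $w_v\geq(p-1)/(p+1)$ whenever $T_v$ has order $p$ modulo $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The eigenvalues of $T_v$ on $V$ have order $d'$. For $0<i<d'$, the map $\gamma_v^i$ therefore has a unique fixed point, namely that of $\gamma_v$. So at least $n-1$ points of $S$ lie in cycles of length at least $d'$.

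(b) The element of order $p$ is a transvection. By irreducibility it has a conjugate with a different fixed line, and the two generate $\SL(2,\bF_p)$. The translations in the affine monodromy group form a submodule of $V=E[p]$. If this submodule is $V$, then $S$ is the whole torsor. Otherwise the affine group is isomorphic to $\SL(2,\bF_p)$. It then has a normal subgroup with a unique fixed point: the center if $p$ is odd, and the subgroup of order $3$ if $p=2$. The whole group fixes that point, so $S\cong E[p]\setminus\{0\}$.

If $T_v$ has order $p$ on $V$, then $\gamma_v$ has $p$-power order and fixes at most $p$ points of the torsor. For either shape of $S$, at least $p^2-p$ of its points lie in cycles of length at least $p$. Hence $w_v\geq(p-1)^2/(p^2-1)$.
\end{proof}

The matrix $T_v$ has order $p$ modulo $p$ for type $\I_m$ with $p\nmid m$, for types $\III,\III^*$ with $p=2$, and for types $\IV,\IV^*$ with $p=3$.

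\begin{prop}
\label{prop:genus}
Suppose that $N\geq17$. Then $E[2]$ is irreducible and every prime is good. Moreover, every torsion multisection other than a section has geometric genus at least $(N-16)/4$.
\end{prop}

\begin{proof}
If $E[2]$ were reducible, there would be no fiber of type $\II$, since $x^2-x+1$ is irreducible modulo $2$. Then every $\varepsilon_v$ is at least $3$, and \eqref{eqn:degj} and \eqref{eqn:reducible} give $N=a+2b\leq\frac23\cdot24=16$. So $E[2]$ is irreducible.

By \eqref{eqn:RH} and Lemma~\ref{lemma:orbit}, it remains to prove that $w\geq(N-12)/2$ for every $p$-orbit. Suppose first that $E[p]$ is irreducible. The number $2f_v-e_v$ is positive only for types $\I_1,\II,\III$, where it equals $1,2,1$. For these types, Lemma~\ref{lemma:weights} gives $w_v\geq\frac13,\frac12,\frac13$. Therefore $4w\geq\sum(2f_v-e_v)=2N-24$.

If $E[p]$ is reducible, then $p\geq3$, so $a\leq\frac12\deg j$ and
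\begin{equation}
\label{eqn:twelve}
N-12\leq\sum_{v\text{ additive}}\left(2-\frac{\varepsilon_v}{2}\right).
\end{equation}
The summand is positive only for types $\II$ and $\III$, where it is at most $1\leq 2w_v$ by Lemma~\ref{lemma:weights}(a). Again $2w\geq N-12$.
\end{proof}

\subsection{Existence of a small good prime}
\label{subsect:prime}

We say that $\pi$ is \emph{of Kummer type} if all its singular fibers are of type $\I_0^*$, $\IV^*$, $\III^*$ or $\II^*$.

\begin{prop}
\label{prop:prime}
If $\pi$ is not of Kummer type, then there is a good prime $p$ such that $E(K)[p]=0$ and $p^{N-4}\leq2^{20}$.
\end{prop}

\begin{proof}
We choose $p$ as follows:
\[
\begin{array}{c|ccccc}
N&17,\dots,24&13,\dots,16&11,12&9,10&\leq8\\ \hline
p&2&2\text{ or }3&5&7&29
\end{array}
\]
The numerical condition holds because $3^{12}$, $5^8$, $7^6$ and $29^4$ are less than $2^{20}$. In each case below, either $E[p]$ is irreducible, or $p\geq5$ and there is an additive fiber. Both conditions imply $E(K)[p]=0$. The range $N\geq17$ is covered by Proposition~\ref{prop:genus}. All lower bounds for $w_v$ come from Lemma~\ref{lemma:weights}.

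\smallskip
Case $13\leq N\leq16$ with $E[3]$ irreducible: take $p=3$. Every singular fiber not of type $\I_{3m}$ has $w_v\geq\frac12$. By \eqref{eqn:ST} there are at most five fibers of type $\I_{3m}$, so the others satisfy $\sum f_v\geq8$. If there are at least five others, then $w>2$. If not, there are five fibers of type $\I_{3m}$ and exactly four others, all additive. The Euler numbers of these four add up to a multiple of $3$ between $8$ and $9$. Hence one of them has type $\III$, and $w\geq\frac32+\frac34>2$.

\smallskip
Case $13\leq N\leq16$ with $E[3]$ reducible: take $p=2$. Since $x^2+1$ is irreducible modulo $3$, type $\III$ does not occur. Inequality \eqref{eqn:twelve} holds by \eqref{eqn:reducible}, so type $\II$ does occur, and $E[2]$ is irreducible. The two cusps of $X_0(3)$ pull back to a divisor of degree $\frac12\deg j$ on $B$. So at least $2a-\frac12\deg j$ multiplicative fibers appear in it with multiplicity one. These have type $\I_1$ or $\I_3$ and satisfy $3w_v\geq1$. Types $\II$ and $\IV$ satisfy $3w_v\geq2$, so $3w_v\geq(6-\varepsilon_v)/2$ at every additive fiber. By \eqref{eqn:degj},
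\[
3w\geq\frac{3a-\deg j}{2}+\sum_{v\text{ additive}}\frac{6-\varepsilon_v}{2}=\frac{3N-24}{2}>6.
\]

\smallskip
Case $9\leq N\leq12$: take $p=5$ or $p=7$ as in the table; paired values below refer to these two primes in order. Every additive fiber has $w_v\geq\frac12$, with strict inequality unless it has type $\I_m^*$. Four fibers of type $\I_m^*$ would force $N=8$.

If $E[p]$ is irreducible, a fiber of type $\I_m$ with $p\nmid m$ has $w_v\geq\frac23$. By \eqref{eqn:ST}, there are at most $3$ or $2$ fibers of type $\I_{pm}$. The others satisfy $\sum f_v\geq7$, so there are at least four of them and $w>2$.

If $E[p]$ is reducible, then $w>2$ when $b\geq4$, so assume $b\leq3$. By \eqref{eqn:reducible}, $b=0$ would give $N\leq8$. Hence $\deg j<24$, and \eqref{eqn:reducible} shows that $\deg j$ is at most $18$ or $16$, and that $a$ is at most $6$ or $4$. This forces $b=3$, with $a$ at least $5$ or $3$. Then $\deg j$ equals $18$ or $16$, so $\sum\varepsilon_v\leq8$. The three additive fibers are thus of type $\II$, $\III$ or $\IV$, and not all of type $\IV$. It follows that $w>3\cdot\frac23=2$.

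\smallskip
Case $N\leq8$: take $p=29$. If $j$ is constant, all singular fibers are additive and $w_v\geq1-1/d_v\geq e_v/12$. The last inequality is strict for types $\II,\III,\IV$. One of these occurs, so $w>2$.

If $j$ is not constant, then $E[p]$ is irreducible by \eqref{eqn:reducible}. At a pole of $j$, the matrix $T_v^2$ has order $p$ modulo $p$, so Lemma~\ref{lemma:weights}(b) applies. The cover $C_1\to B$ attached to $E[p]\setminus\{0\}$ is connected and dominates $X_1(29)$, so $g(C_1)\geq2$. It remains to treat the case where $S$ is a whole torsor. Each $\gamma_v^i$ has at most as many fixed points on $S$ as $T_v^i$ has on $E[p]$. By Burnside's lemma, $\gamma_v$ has at most as many cycles as $T_v$. Hence the total ramification of $C_1\to B$ is at most that of $C_S\to B$. These covers have degrees $p^2-1$ and $p^2$, so $g(C_S)\geq g(C_1)-1>0$.
\end{proof}

\subsection{Defining fields of coverings}

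We return to the ground field $k$.

\begin{lemma}
\label{lemma:cover}
Let $p$ be a prime with $E(K)[p]=0$. There are an extension $k'/k$ of degree at most $p^{N-4}$, an elliptic K3 surface $Y\to B_{k'}$, and a dominant rational map $Y\dashrightarrow X_{k'}$, such that $Y_{\kbar}$ has Jacobian $E$ and its class in $\Sha(E)$ has order divisible by $p$.
\end{lemma}

\begin{proof}
Let $\alpha\in\Sha(E)$ be the class of the generic fiber $X_K$. Consider pairs $(Y_K,\varphi)$, where $Y_K$ is an $E$-torsor with class in $\Sha(E)$ and $\varphi\colon Y_K\to X_K$ satisfies $\varphi(y+e)=\varphi(y)+pe$. A torsor of class $\beta$ admits such a map exactly when $p\beta=\alpha$, and this equation has $p^{22-\rho}$ solutions. For a fixed torsor, the maps $\varphi$ differ by translations by $E(K)$, while automorphisms of the torsor change them by $pE(K)$. By \eqref{eqn:ST}, the number of isomorphism classes of pairs is
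\[
p^{22-\rho}\,|E(K)/pE(K)|=p^{22-\rho+\rk E(K)}=p^{N-4}.
\]

Choose a pair for which $p$ divides the order of $\beta$. This is possible because one may add to $\beta$ an element of order $p$. The group $\Gal(\kbar/k)=\Gal(K/k(B))$ permutes the classes of pairs, so ours is fixed by $\Gal(\kbar/k')$ with $[k':k]\leq p^{N-4}$. Its automorphism group is $E(K)[p]=0$. The isomorphisms with its conjugates are therefore unique and form a descent datum, so the pair descends to $k'(B)$. Let $Y$ be the minimal regular model of the descended curve.
\end{proof}

\begin{rmk}
\label{rmk:gap}
In \cite{LN22}, the covering is taken over the number field $k$ itself. This relies on \cite[Lemma~4.7]{LN22}, which asserts that $H^1(\bP^1_k,\mathcal J)[n]$ is infinite, where $\mathcal J$ is the sheaf of sections of the Jacobian K3 surface $J$. When the fibers are geometrically integral, however, the Leray spectral sequence identifies $H^1(\bP^1_k,\mathcal J)$ with $\Br(J)/\Br(k)$, which is finite by \cite{SZ08}. Lemma~\ref{lemma:cover} avoids this step.
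\end{rmk}

\subsection{Proof of the degree bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
We claim that under either hypothesis, $\pi$ has no section over $\kbar$ and $N\geq17$. For the second hypothesis this follows from \eqref{eqn:ST}.

Assume that there is no class of square $2$. A section $s$ would give $(s+2F)^2=2$. Suppose that $N\leq16$. Deleting one component of multiplicity one from each fiber leaves a forest of $24-N\geq8$ smooth rational curves, so there are four disjoint ones $C_1,\dots,C_4$. Choose a class $D$ orthogonal to them with $D^2=2m>0$, and write $m-1=x_1^2+\dots+x_4^2$. Then $(D+\sum x_iC_i)^2=2$, a contradiction. This proves the claim.

By Proposition~\ref{prop:genus}, the multisection of Proposition~\ref{prop:multi} is non-torsion, and Lemma~\ref{lemma:density}(a) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) when $\pi$ is not of Kummer type]
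Take $p$ as in Proposition~\ref{prop:prime} and $Y/k'$ as in Lemma~\ref{lemma:cover}, so that $[k':k]\leq2^{20}$. Since $p$ is good, Lemma~\ref{lemma:orbit} shows that every rational multisection of $Y$ is non-torsion. By Proposition~\ref{prop:multi} and Lemma~\ref{lemma:density}(a), $Y(L)$ is dense for some $L/k'$ of degree at most $48$. Then $X(L)$ is dense as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) when $\pi$ is of Kummer type]
Here $j$ is constant, each $T_v$ has order $d_v$, and $\sum(1-1/d_v)=\sum e_v/12=2$. After an extension of degree at most $48$, there is a multisection $C$ birational to $\bP^1$. By Lemma~\ref{lemma:density}(a), we may assume that it is torsion.

Choose an elliptic curve $E_0$ over the ground field with invariant $j$. The pullback of the generic fiber to $C$ is an elliptic curve, which becomes isomorphic to $E_0$ over a cover $D\to C$ of degree at most $6$, with $D$ smooth and projective. After an extension of degree at most $6$, the curve $D$ has a rational point, and we replace it by the component through that point. Then $D\times E_0$ dominates $X$.

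We claim that $g(D)\leq1$. Let $y$ be a point of $C$ on the geometric generic fiber. The set $A=y+E(\overline K)_{\rm tor}$ is stable under $\Gal(\overline K/K)$. An element acting trivially on $A$ fixes $y$ and every isomorphism $E_0\cong E$ over $\overline K$, so it fixes $\kbar(D)$. Over the smooth locus of $\pi$, each point of $A$ lies in the preimage of the zero section under a finite \'etale map $x\mapsto m(nx-C)$ to the Jacobian, where $n$ is the degree of $C$. So inertia acts trivially on $A$ there. At a singular fiber, $1+T_v+\dots+T_v^{d_v-1}=0$, so $\gamma_v^{d_v}$ acts trivially on $A$. Therefore
\[
2g(D)-2\leq\deg(D/B)\Bigl(-2+\sum_v(1-1/d_v)\Bigr)=0.
\]

By Lemma~\ref{lemma:density}(b), both $D$ and $E_0$ have infinitely many points after an extension of degree at most $4$. The total degree is at most $48\cdot6\cdot4=1152$.
\end{proof}

\section{The optimal degree for very general surfaces}
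\label{sect:optimal}

Let $M$ be as in Theorem~\ref{thm:optimal}. The products of a primitive isotropic vector with the elements of $M$ form the group $r\bZ$. So on a surface with Picard lattice $M$, every elliptic fibration has $N=24$ and no section.

If $M$ contains a \emph{root}, that is, a vector of square $-2$, then only one isotropic ray is nef. The first case in the proof of Proposition~\ref{prop:multi} then gives a rational multisection over $k$. It is non-torsion by Proposition~\ref{prop:genus}, so a quadratic extension suffices. From now on we assume that $M$ has no roots.

\subsection{The universal family}
\label{subsect:family}

We recall the moduli space given by the Torelli theorem; see \cite{Dol96} and \cite[Chapter~6]{Huy16}. The lattice $M$ embeds primitively in the K3 lattice $\Lambda$, uniquely up to isometry \cite[Theorem~14.1.12]{Huy16}. Fix $h\in M$ with $h^2>0$, and let $F,F'$ be the primitive isotropic vectors of $M$ having positive product with $h$. Fix either of the two components of the period domain of $M^\perp$. Let $\cD$ be the connected open subset obtained by removing the hyperplanes $\delta^\perp$ for all roots $\delta\in\Lambda$ orthogonal to $h$.

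Let $\Gamma\subset\mathrm O(\Lambda)$ be the group fixing $M$ pointwise and preserving $\cD$, and let $\Gamma'$ be the kernel of its reduction modulo $3$. Then $\cM=\cD/\Gamma'$ is a smooth irreducible quasi-projective variety of dimension $18$. It carries a universal family $\cX\to\cM$ on whose fibers $h$ is ample, and the finite group $\Delta=\Gamma/\Gamma'$ acts on this family. The action on $\cM$ is faithful. Indeed, an element of $\Gamma$ acting trivially on $\cD$ is $\pm1$ on $M^\perp$, and $-1$ is excluded because the discriminant group of $M$ is not killed by $2$. ``Very general'' means outside a countable union of proper closed subsets of $\cM$.

\subsection{The upper bound}

On a fiber with Picard lattice $M$, the classes $F$ and $F'$ define elliptic fibrations $\pi$ and $\pi'$. We save the final quadratic extension in Proposition~\ref{prop:multi} by using a singular point of a fiber of $\pi'$ in place of the normalization of that fiber.

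\begin{lemma}
\label{lemma:special}
There is a fiber $X_0$ of $\cX\to\cM$ on which $F$ and $F'$ define elliptic fibrations $\pi$ and $\pi'$, and such that some fiber of $\pi'$ has a double component $Z$ which is a non-torsion multisection of $\pi$.
\end{lemma}

\begin{proof}
Complete $F'$ to a basis $F',G$ of $M$ with $F'\cdot G=r$. Let $M'$ be the lattice with basis $G,Z,C_1,\dots,C_4$, where $Z$ and the $C_i$ intersect as the components of a fiber of type $\I_0^*$ with center $Z$, and
\[
G\cdot Z=2,\qquad G\cdot C_1=r-7,\qquad G\cdot C_2=G\cdot C_3=G\cdot C_4=1.
\]
Setting $F'=2Z+\sum C_i$ embeds $M$ primitively in $M'$. The lattice $M'$ is even of signature $(1,5)$, so the embedding of $M$ in $\Lambda$ extends to a primitive embedding of $M'$.

Write a root of $M'$ as $\delta=m+x$ with $m\in M$ and $x\in\langle Z,C_2,C_3,C_4\rangle$. As $M$ has no roots, $x\neq0$, so $x^2\leq-2$. The component of $\delta$ orthogonal to $M$ is $x-\frac{G\cdot x}{r}F'$, which has square $x^2$. Hence its component $\delta_M\in M\otimes\bQ$ satisfies $\delta_M^2\geq0$. Moreover $\delta_M\neq0$: a root orthogonal to $F'$ is, up to sign, a non-negative combination of $Z$ and the $C_i$, so it is not orthogonal to $G$. Thus no root of $M'$ is orthogonal to a class of positive square in $M$.

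A very general period orthogonal to $M'$ in our component therefore lies in $\cD$. On the corresponding surface $X_0$ we have $\Pic(X_0)=M'$, and both $F$ and $F'$ are nef. The classes $Z$ and $C_i$ are the indecomposable effective roots orthogonal to $F'$, so they are the components of a fiber of $\pi'$. Finally $F\cdot Z\geq2$, and $\pi$ has $N\geq20$ by \eqref{eqn:ST}. So $Z$ is non-torsion by Proposition~\ref{prop:genus}.
\end{proof}

For a point $P$ on a smooth fiber $\Phi$ of $\pi$, put $\sigma(P)=F'|_\Phi-(F\cdot F')P\in\Pic^0(\Phi)$.

\begin{lemma}
\label{lemma:node}
On a very general fiber of $\cX\to\cM$, some critical point $P$ of $\pi'$ lies on a smooth fiber of $\pi$ and has $\sigma(P)$ of infinite order.
\end{lemma}

\begin{proof}
On $X_0$, the classes $F$ and $F'$ are base point free and have no higher cohomology. Replacing $\cM$ by a connected \'etale neighborhood of the point $[X_0]$, we may assume that they define relative fibrations on $\cX$. The critical locus of $\pi'$ is the zero locus of a section of a bundle of rank $2$ on a smooth variety of dimension $20$. So each of its components has dimension at least $18$.

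The fibers of the critical locus over $\cM$ have dimension at most one. They are finite unless $\pi'$ has a non-reduced fiber. This forces Picard number at least $6$, and so happens only in codimension at least $4$. It follows that every component of the critical locus dominates $\cM$.

Take a component $W$ containing the double curve $Z$. The section $\sigma$ is defined at the generic point of $Z$, and it has infinite order there, as in the proof of Lemma~\ref{lemma:density}(a). So $\sigma$ is defined on a dense open subset of $W$, and each equation $m\sigma=0$ with $m\geq1$ cuts out a proper closed subset. These subsets have dimension less than $18$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}(a)]
The lemmas apply to both orderings of $F$ and $F'$, so we may assume that the given fibration is $\pi$. The Galois group fixes $F$, hence also $F'$, so $\pi'$ descends to a fibration over a conic. Its fibers are integral, so it has at most $24$ critical points. The point $P$ of Lemma~\ref{lemma:node} is therefore defined over an extension $L/k$ of degree at most $24$.

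The fiber $\Phi$ of $\pi$ through $P$ has infinitely many $L$-points. It is a multisection of $\pi'$ of genus one and is not a section. By Proposition~\ref{prop:genus} with $N=24$, it is non-torsion. Now apply Lemma~\ref{lemma:density}(a) to $\pi'$.
\end{proof}

\begin{rmk}
Over number fields of degree at most $d$, Merel's theorem leaves only finitely many of the conditions $m\sigma=0$ to avoid. So the bound $24$ also holds for all surfaces over such fields that have geometric Picard lattice $M$ and lie in a dense Zariski open subset of moduli depending only on $M$ and $d$.
\end{rmk}

\subsection{The lower bound}

Now let $M=U(r)$ with $24\mid r$. Put $G_2=(\bZ/2\bZ)^4$ and $G_3=(\bZ/3\bZ)^2$.

\begin{lemma}
\label{lemma:symplectic}
One can choose $h$ so that, for $p=2$ and $p=3$, a subgroup $G_p\subset\Delta$ fixes a point $s_p\in\cM$ and acts faithfully and symplectically on the fiber $X_p$ over it.
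\end{lemma}

\begin{proof}
Each $G_p$ acts symplectically on a K3 surface, with invariant lattice containing $U(p)^2$ primitively; see \cite{GS09}. For $p=2$, translations by $2$-torsion points act on a Kummer surface and fix the orthogonal complement $U(2)^3$ of the sixteen exceptional curves. For $p=3$, translations act on a very general quadratic base change of the Hesse pencil. Its Picard lattice is an overlattice of index $9$ of $U\oplus A_2(-1)^8$. So its transcendental lattice has rank $4$ and discriminant group $(\bZ/3\bZ)^4$, and is $U(3)^2$.

Since $U(r/p)$ embeds primitively in $U^2$, we may conjugate $G_p$ in $\mathrm O(\Lambda)$ so that it fixes $M$ pointwise. The orthogonal complement of $\Lambda^{G_p}$ is negative definite and has no roots \cite[Lemma~4.2]{Nik79}. Choose a period $\omega_p\in(M^\perp\cap\Lambda^{G_p})\otimes\bC$ in our component that is orthogonal to no nonzero vector of $M^\perp\cap\Lambda^{G_p}$. Then no root is orthogonal to both $\omega_p$ and $M$.

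The walls defined by the roots orthogonal to $\omega_2$ or $\omega_3$ are locally finite in the positive cone of $M$, so we can choose $h$ off all of them. Then $\omega_p\in\cD$ and $G_p\subset\Gamma$. The finite group $G_p$ injects into $\Delta$, and we let $s_p$ be the image of $\omega_p$.
\end{proof}

We use the going-down theorem of Koll\'ar and Szab\'o \cite[Proposition~A.2]{RY00}. It says that if a finite abelian group fixes a smooth point of a complex variety, and this variety has an equivariant rational map to a projective variety, then the group fixes a point of the target.

\begin{proof}[Proof of Theorem~\ref{thm:optimal}(b)]
The generic fiber of $\cX\to\cM$ descends to a K3 surface $X$ over $k_0=\bC(\cM)^\Delta$. Its geometric Picard lattice is $M$ with trivial Galois action, so $F$ defines a fibration $\pi\colon X\to B$ over a conic.

A closed point of degree $d$ on $X$ gives a $\Delta$-equivariant rational section of $\Sym^d(\cX/\cM)\to\cM$. Blow up $s_p$ and restrict the section to the exceptional divisor. By properness, this gives a $G_p$-equivariant rational map $\bP^{17}\dashrightarrow\Sym^d(X_p)$. The action on $\bP^{17}$ comes from a linear representation, so it has a fixed point. By going down, $X_p$ has a $G_p$-invariant zero-cycle of degree $d$. The stabilizer of a point of $X_p$ is a finite abelian subgroup of $\SL(2,\bC)$, hence cyclic, hence of order at most $p$. So all orbits have size divisible by $8$ for $p=2$ and by $3$ for $p=3$. Therefore $24\mid d$.

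Next put $k=k_0(B)$, so that $B_k\cong\bP^1_k$. A closed point of degree $d$ on $X_k$ gives a smooth projective $k_0$-curve $C$ with morphisms $u\colon C\to B$ of degree $d$ and $\psi\colon C\to X$. The class $\cO(1,-1)$ on $B\times B$ is represented by a line bundle over $k_0$, namely that of the diagonal twisted by the canonical bundle of the second factor. Pull it back along $(u,\pi\psi)$ and push the resulting divisor forward to $X$. We get a zero-cycle on $X$ of degree $d-F\cdot\psi_*[C]$. This degree is divisible by $24$, and $F\cdot\psi_*[C]\in r\bZ$. Hence $24\mid d$.

Finally, the family is defined over a countable algebraically closed field $\kappa\subset\bC$. A very general point of $\cM$ is a $\kappa$-embedding $\kappa(\cM)\to\bC$, and by comparing transcendence bases it extends to an embedding $\kbar\to\bC$. This makes $X_k$ a model of the fiber over that point.
\end{proof}

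\section{Hilbert squares and infinite automorphism groups}
\label{sect:aut}

\subsection{Closed points of bounded degree}

\begin{lemma}
\label{lemma:lattice}
Let $M$ be an even indivisible lattice of signature $(1,\rho-1)$. Then $M\oplus\langle-2\rangle$ contains a vector of square $2$.
\end{lemma}

\begin{proof}
Put $M'=M\oplus\langle-2\rangle$. The hypotheses force $\rho\geq2$, so $M'$ is indefinite of rank at least $3$. We claim that for every prime $p$ and every $u\in\bZ_p^\times$, the lattice $M'\otimes\bZ_p$ has a vector of square $2u$. Choose $x,y\in M$ with $p\nmid x\cdot y$. For $p=2$, they span an even unimodular plane over $\bZ_2$. For odd $p$, one of $x,y,x+y$ has unit square, and it spans a unimodular plane together with $\langle-2\rangle$. In both cases the plane represents $2u$, by Hensel's lemma.

We now apply the theory of spinor genera \cite[Chapters~9 and~11]{Cas78}. Since $2$ is represented everywhere locally, it is represented by some lattice in the genus of $M'$. Reflections in the vectors above preserve $M'\otimes\bZ_p$, so every unit is the spinor norm of a rotation of this lattice. Hence the genus is a single spinor genus. By Eichler's theorem, an indefinite spinor genus of rank at least $3$ is a single class.
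\end{proof}

\begin{prop}
\label{prop:points}
Let $X$ be a K3 surface over a finitely generated field $k$. Suppose that $\Pic(X_{\kbar})$ is indivisible and has trivial Galois action. Then the closed points of degree at most $24^5$ are Zariski dense in $X$.
\end{prop}

\begin{proof}
Embed $\kbar$ in $\bC$ and let $Y=X^{[2]}$. With the Beauville--Bogomolov form $q$, we have $\Pic(Y_{\kbar})=\Pic(X_{\kbar})\oplus\langle-2\rangle$, again with trivial Galois action. Lemma~\ref{lemma:lattice} gives a class $D$ in the positive cone with $q(D)=2$. The reflections in prime exceptional divisors are integral isometries, and a product of them carries $D$ into the closed movable cone \cite[\S6]{Mar11}. We may thus assume that $D$ is nef and big on a birational hyperk\"ahler model $Y'$ of $Y_{\bC}$; see \cite{HT09} and \cite[Theorem~1.2]{BM14}. The two models are isomorphic in codimension one. The Fujiki relation, Kawamata--Viehweg vanishing and Riemann--Roch on $Y'$ give
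\[
D^4=12\ \text{ on }Y',\qquad h^0(Y_{\kbar},mD)=\binom{m^2+3}{2}\quad\text{for }m\geq1.
\]
In particular, $|D|$ descends to a Severi--Brauer variety of dimension $5$. So $6D$, and hence $24D$, is the class of a line bundle over $k$.

Let $W$ be the image of the map given by $|24D|$, and put $i=\dim W$. Let $A$ be the moving part of this system on a resolution of its base locus in $Y'$. Both $A$ and $D$ are nef, $24D-A$ is effective, and $D$ is big on a general fiber over $W$. Thus
\[
12\cdot24^4\geq A^i\cdot(24D)^{4-i}\geq24^{4-i}\deg W\geq24^{4-i}\bigl(h^0(24D)-i\bigr).
\]
As $h^0(24D)>\frac12\cdot24^4+3$, this forces $i=4$. Five general sections over $k$ then define a dominant rational map $Y\dashrightarrow\bP^4_k$ of degree $A^4\leq12\cdot24^4$. Its composite with $X\times X\dashrightarrow Y$ has degree at most $24^5$. The fibers over $k$-points, projected to $X$, give the required closed points.
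\end{proof}

\subsection{Proof of uniform potential density}

\begin{proof}[Proof of Theorem~\ref{thm:aut}]
If $X_{\kbar}$ is elliptic, a fiber class becomes Galois-invariant after an extension of degree at most $\mathbf c_{20}$. It then defines a fibration over a conic, and Theorem~\ref{thm:main} applies.

Otherwise $\Pic(X_{\kbar})$ has no nonzero isotropic vector, so its rank is at most $4$ by Meyer's theorem. The Galois group fixes an ample class, so it acts through a finite subgroup of $\GL(3,\bZ)$. After an extension of degree at most $\mathbf c_3=48$, the action is trivial.

The kernel of $\Aut(X_{\kbar})\to\mathrm O(\Pic(X_{\kbar}))$ is finite \cite[Proposition~5.3.3]{Huy16}, and torsion subgroups of $\GL(n,\bZ)$ are finite. So some automorphism $g$ has infinite order on $\Pic(X_{\kbar})$. As in \cite[Proposition~4.5]{LN22}, a power of $g$ is defined over $k$. Indeed, for each of the finitely many conjugates $g'$ of $g$, the elements $(g')^ig^{-i}$ lie in the finite kernel, so $(g')^e=g^e$ for some $e>0$. We replace $g$ by such a power.

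Any finite set of $g$-periodic irreducible curves spans a lattice fixed by a power of $g$. This lattice has no class of positive square, since such a class has finite stabilizer, and it has no nonzero isotropic class. So it is negative definite, and there are at most three periodic curves.

By \cite{Cas76}, we can embed $k$ in some $\bQ_p$ so that $X$ and $g$ extend to a proper $\bZ_p$-scheme with an automorphism. All points of degree at most $24^5$ become rational over one finite extension of $\bQ_p$. For an endomorphism of a proper scheme over the ring of integers of a $p$-adic field, the periods of the rational periodic points are bounded \cite[Theorem~2]{Fak01}. So the periodic points of degree at most $24^5$ lie in a proper closed subset of $X$.

By Proposition~\ref{prop:points}, there is a point $x\in X(L)$ with $[L:k]\leq24^5$ that is not periodic and lies on no periodic curve. Its orbit is an infinite subset of $X(L)$. If the closure of the orbit had dimension one, its one-dimensional components would be periodic and one of them would contain $x$. Hence the orbit is dense. The total degree is at most $48\cdot24^5$.
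\end{proof}

\begin{rmk}
\label{rmk:unbounded}
Given $n\geq1$, choose a prime $p\equiv1\pmod{8\cdot n!}$ and a positive quadratic non-residue $a$ modulo $p$. The lattice
\[
\begin{pmatrix}2a&p\\ p&-2p\end{pmatrix}
\]
is even, indivisible and of signature $(1,1)$, so it is the Picard lattice of a K3 surface. It is anisotropic because $p(p+4a)$ is not a square. Every integer $c$ with $0<|c|\leq n$ is a nonzero square modulo $p$, so no vector has square $2c$. As there are neither roots nor isotropic vectors, the surface has infinite automorphism group \cite[\S15.2]{Huy16}. It is covered by Theorem~\ref{thm:aut}, it is not elliptic, and all its polarizations have degree greater than $2n$.
\end{rmk}

\end{document}
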